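\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\title[Towers of Double Covers and the Ehrenpreis Problem]{Towers of Double Covers and the Ehrenpreis Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem*{introtheorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{convention}{Convention}
\newtheorem{fact}{Fact}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\grad}{grad}
\newcommand{\from}{\colon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\md}{\tilde{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

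\begin{document}

\begin{abstract}
Kahn and Markovi\'c proved that any two closed hyperbolic surfaces have finite covers that are arbitrarily close in moduli space. We show that in the normalized Weil--Petersson metric, towers of double covers suffice when the two surfaces have the same genus. The same holds for towers of cyclic covers of any fixed prime degree $p$, and solvable covers suffice for surfaces of arbitrary genera. It follows that the $p$-commensurator of a surface group has dense orbits in the Weil--Petersson Teichm\"uller space of the pro-$p$ solenoid. For almost every pair of surfaces, solvable covers of bounded derived length do not suffice.
\end{abstract}

\maketitle

\section{Introduction}

Two closed hyperbolic surfaces usually have no finite cover in common. Ehrenpreis conjectured that they always have finite covers which are almost the same, and this was proved by Kahn and Markovi\'c \cite{km}. Their covers are assembled from immersed pairs of pants, and the theorem carries no information about the monodromy groups. Our goal is to show that approximation is still possible using only the most elementary covers, those obtained by repeatedly taking a double cover.

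The question has a natural setting in the theory of solenoids. The abstract commensurator $\Comm(G)$ of the fundamental group $G$ of a finite aspherical complex is the group of pointed self homotopy equivalences of the inverse limit of all its finite covers, by a theorem of Bering and Studenmund \cite{bs}. For a closed hyperbolic surface this inverse limit is Sullivan's universal hyperbolic solenoid, and the Ehrenpreis conjecture asserts that $\Comm(G)$ has dense orbits in its Teichm\"uller space \cite{sullivan, bns, odden}. Keeping only the covers whose monodromy is a $p$-group gives a much smaller solenoid and a much smaller commensurator. We prove that the orbits remain dense in the Weil--Petersson metric.

\subsection{Statement of results}
For closed hyperbolic surfaces $X$ and $X'$ of the same genus, let $\delta(X,X')$ be their Weil--Petersson distance in moduli space divided by the square root of their area. This is the usual normalization on the solenoid, since it is the one preserved by lifting deformations to covers. Given a prime $p$, a \emph{$p$-cover} is a composition of connected unbranched cyclic covers of degree $p$.

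\begin{introtheorem}[\ref{thm:main}]
Let $p$ be a prime, and let $S_1$ and $S_2$ be closed hyperbolic surfaces of genera $g_1$ and $g_2$. Suppose $(g_1-1)/(g_2-1)$ is an integer power of $p$. Then for every $\eta>0$ there are $p$-covers $X_1\to S_1$ and $X_2\to S_2$ of the same genus with $\delta(X_1,X_2)<\eta$.
\end{introtheorem}

Without the hypothesis on the genera there are no homeomorphic $p$-covers at all, so the Euler characteristic is the only obstruction. For example, every curve of genus two has a tower of unbranched double covers ending arbitrarily near the top of such a tower over $y^2=x^6-1$. For arbitrary genera one further cyclic cover on each side is enough, so any two closed hyperbolic surfaces have arbitrarily close covers with solvable monodromy (Corollary~\ref{cor:solvable}).

After reviewing Weil--Petersson geometry in Section~\ref{sec:wp} and towers of covers in Section~\ref{sec:towers}, we give the two main steps of the proof. Section~\ref{sec:regluing} shows that a surface of large systole and area $N$ moves only a small normalized distance when it is cut and arbitrarily reglued along curves of total length $o(N/\log^2N)$. Section~\ref{sec:prime-power} shows that a cover of degree $p^j$, whatever its monodromy group, can be traded for a $p$-cover by such regluings. The logarithm is affordable because each floor of our tower reduces the density of the cuts by a definite factor. In Section~\ref{sec:main} we apply this to the covers of Kahn and Markovi\'c, after correcting their degrees.

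Section~\ref{sec:solenoid} gives the consequence for the pro-$p$ solenoid over a closed surface $\Sigma$. We write $\T_p(\Sigma)$ for the completion of the union of the Teichm\"uller spaces of the $p$-covers of $\Sigma$ in the normalized Weil--Petersson metric.

\begin{introtheorem}[\ref{thm:solenoid}]
Suppose $\Sigma$ is a closed oriented surface of genus at least two and $p$ is a prime. Every orbit of the $p$-commensurator $\Comm_p^+(\pi_1(\Sigma))$ is dense in $\T_p(\Sigma)$.
\end{introtheorem}

Finally, Section~\ref{sec:derived} shows that the class of covers cannot be narrowed to abelian covers, or to any bounded number of abelian steps.

\begin{introtheorem}[\ref{thm:derived}]
Suppose $S_1$ and $S_2$ are closed hyperbolic surfaces with disjoint length spectra. For every $s\geq1$ there is $c>0$ such that $\delta(X_1,X_2)\geq c$ whenever $X_1\to S_1$ and $X_2\to S_2$ are finite covers of the same genus and the monodromy group of $X_1\to S_1$ is solvable of derived length at most $s$.
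\end{introtheorem}

\subsection{Relationship with known approximation theorems}
Kahn and Markovi\'c first treated punctured surfaces in the normalized Weil--Petersson metric \cite{km-wp}, and later closed surfaces in the Teichm\"uller metric \cite{km}. Gendron had earlier considered an $L^1$ version of the problem \cite{gendron}. Luo recently showed that the degrees of the covers can be bounded by a power of the reciprocal of the error \cite{luo}. All of this work allows arbitrary finite covers. We do not know of an earlier approximation theorem, in either metric, for solvable covers.

Theorem~\ref{thm:main} uses the closed case of the Kahn--Markovi\'c theorem as an input. Its conclusion is in the Weil--Petersson metric, which is weaker than the Teichm\"uller metric. Our regluings create large distortion on a small part of the surface, and we do not know whether the theorem holds in the Teichm\"uller metric. Either one of our two covers can be taken regular, but we do not know whether both can.

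The restriction on monodromy is visible in the algebra of the commensurator. Building on work of Barnea, Ershov, Le Boudec, Reid, Vannacci, and Weigel \cite{belrvw}, Le Boudec \cite{leboudec} defines a homomorphism from $\Comm(G)$ to a free abelian group by counting composition factors. For a surface group it has infinite image, and the $p$-commensurator lies in its kernel.

\subsection{Bibliographic remarks}
That a multicurve of length $\ell$ can be pinched in Weil--Petersson distance $O(\sqrt\ell)$ is due to Wolpert \cite{wolpert-length}. We need to know which noded surface is reached, so we pinch along a grafting ray; Abadie \cite{abadie} estimates the lengths of these rays by a similar method. Our regluing estimate rests on the diameter bound of Cavendish and Parlier \cite{cp}, and follows their strategy of pinching a separating multicurve and then working in a product stratum. Section~\ref{sec:prime-power} uses the classification of finite quotients of surface groups of large genus by Dunfield and Thurston \cite{dt}. The idea that $p$-covers can imitate other covers away from a small set appears in work of Ab\'ert and Elek \cite{ae}, who compare the pro-$p$ and prosolvable actions of a free group. Mapping class groups of solenoids other than the full one are studied by Hurder and Lukina \cite{hl}.

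\section{Weil--Petersson geometry}\label{sec:wp}

We begin by recalling the facts about the Weil--Petersson metric that we use. Wolpert's survey \cite{wolpert-completion} is a general reference.

\begin{convention}
Surfaces are oriented, and homeomorphisms and isometries preserve orientation. Closed surfaces are connected and covers are unbranched. We write $\abs{X}$ for the area of a hyperbolic surface $X$, $\sys(X)$ for the length of its shortest closed geodesic, and $\ell(\gamma)$ for the total length of a union of curves $\gamma$. A \emph{multicurve} is a finite union of disjoint, essential, pairwise non-isotopic simple closed curves.
\end{convention}

A tangent vector to Teichm\"uller space at $X$ is an equivalence class $[\mu]$ of Beltrami differentials. Its Weil--Petersson norm is the least $L^2$ norm of a representative, with respect to hyperbolic area. In particular
\begin{equation}\label{eq:norm}
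\norm{[\mu]}^2\leq\int_X\abs{\mu}^2\,dA.
\end{equation}
We write $\md$ for the resulting distance between marked surfaces and $d$ for the distance in moduli space. For closed surfaces of the same genus, set
\[
\delta(X,X')=d(X,X')/\sqrt{\abs{X}}.
\]
Lifting a path of hyperbolic structures to a cover of degree $n$ multiplies its length by $\sqrt n$, and so preserves its normalized length. By \eqref{eq:norm}, $\delta$ is at most the Teichm\"uller distance. The theorem of Kahn and Markovi\'c therefore has the following consequence.

\begin{fact}[\cite{km}]\label{fact:km}
For any closed hyperbolic surfaces $S_1,S_2$ and any $\eta>0$ there are finite covers $Y_i\to S_i$ of the same genus with $\delta(Y_1,Y_2)<\eta$.
\end{fact}

The metric is incomplete, and we will make use of its completion.

\begin{fact}[\cite{masur, yamada, wolpert-completion}; see also {\cite[\S2.1]{cp}}]\label{fact:strata}
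The completion of Teichm\"uller space is the space of marked noded surfaces, and its quotient by the mapping class group is the Deligne--Mumford compactification. The stratum in which a multicurve $\gamma$ is pinched, with the distance induced from the completion, is isometric to the Riemannian product of the Teichm\"uller spaces of the components of the complement of $\gamma$.
\end{fact}

\begin{fact}[{\cite[Theorem 1.2]{cp}}]\label{fact:diameter}
For each $b\geq0$ there is a constant $A_b$ with the following property. Suppose $H$ and $H'$ are connected finite-area hyperbolic surfaces with the same genus and the same number of labelled cusps. If there are at most $b$ cusps and $\abs{\chi(H)}\leq k$, then
\[
d(H,H')\leq A_b\sqrt k\,\log(k+1).
\]
\end{fact}

Whether the cusps are labelled affects only the constant. Indeed, if the unlabelled moduli space has diameter $\Delta$, then the labelled one is connected and is covered by at most $b!$ open balls of radius $\Delta+1$.

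Let $G$ be a compact hyperbolic surface with geodesic boundary. Attaching a half-infinite Euclidean cylinder isometrically to each boundary circle gives a punctured Riemann surface, which we denote $G^\infty$. If $G$ is the result of cutting a closed surface $X$ along a geodesic multicurve $\gamma$, then pairing the punctures of $G^\infty$ gives a noded surface $X^\gamma$. The feature of this construction that matters to us is that each component of $G^\infty$ depends only on the corresponding component of $G$.

\begin{lemma}\label{lem:pinch}
Suppose $\gamma$ is a geodesic multicurve in a marked closed hyperbolic surface $X$. There is a path of length at most $8\sqrt{\ell(\gamma)}$ from $X$ to a point in the stratum of $\gamma$ whose underlying noded surface is $X^\gamma$.
\end{lemma}

\begin{proof}
Write $\ell=\ell(\gamma)$. Let $X_t$ be the Riemann surface obtained by grafting a Euclidean cylinder of height $t$ into each component of $\gamma$. For $t>0$, choose in each cylinder a subcylinder of height $s$. We may increase $t$ by stretching these subcylinders affinely. So the velocity $\dot X_t$ is represented by a Beltrami differential of absolute value $1/(2s)$ on the subcylinders and zero elsewhere.

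The hyperbolic metric of $X_t$ is bounded above by the metric that is Euclidean on the cylinders and is the metric of $X$ elsewhere \cite[\S2]{tanigawa}, \cite[\S3]{mcmullen}. Taking $s=t$ in \eqref{eq:norm} gives $\norm{\dot X_t}^2\leq\ell/(4t)$.

By the Schwarz lemma, the hyperbolic metric of $X_t$ is also bounded above by the complete hyperbolic metric of each open cylinder. The latter has density $\pi/(t\sin(\pi y/t))$ at height $y$, so the middle halves of the cylinders have total hyperbolic area at most $\pi^2\ell/t$. Using these, with $s=t/2$, gives $\norm{\dot X_t}^2\leq\pi^2\ell/t^3$. The length of the ray is therefore at most
\[
\int_0^1\frac{\sqrt\ell}{2\sqrt t}\,dt+\int_1^\infty\frac{\pi\sqrt\ell}{t^{3/2}}\,dt=(1+2\pi)\sqrt\ell.
\]
The surface $X_t$ is obtained from $X^\gamma$ by opening the nodes, with plumbing parameters that tend to zero as $t\to\infty$. This identifies the endpoint.
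\end{proof}

\section{Towers of covers}\label{sec:towers}

Fix a prime $p$ for the rest of the article. A subgroup of a group is \emph{$p$-open} if it contains a normal subgroup whose index is a power of $p$. Equivalently, it is reached from the whole group by a finite chain of subgroups, each normal of index $p$ in the preceding one. Thus a connected cover $X'\to X$ is a $p$-cover exactly when $\pi_1(X')$ is $p$-open in $\pi_1(X)$, or when its monodromy group is a $p$-group. The identity counts as a $p$-cover.

We use two standard properties. First, if $X'\to X$ is a $p$-cover and $Y\to X$ is any connected finite cover, then every component of $Y\times_XX'$ is a $p$-cover of $Y$. This is because a $p$-open subgroup meets any subgroup $K$ in a $p$-open subgroup of $K$. Second, every closed hyperbolic surface has $p$-covers of arbitrarily large systole. Its fundamental group is residually free \cite{baumslag}, hence residually a finite $p$-group, and only finitely many conjugacy classes lie below any given length.

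\begin{definition}
For closed hyperbolic surfaces $X$ and $Y$, let
\[
D(X,Y)=\inf\delta(X',Y')\in[0,\infty],
\]
where the infimum is over $p$-covers $X'\to X$ and $Y'\to Y$ of the same genus.
\end{definition}

\begin{lemma}\label{lem:pseudometric}
The function $D$ is symmetric and satisfies the triangle inequality. If $X$ and $Y$ have the same genus then $D(X,Y)\leq\delta(X,Y)$, and if $X'\to X$ is a $p$-cover then $D(X,X')=0$.
\end{lemma}

\begin{proof}
Only the triangle inequality needs an argument. Let $X',Y'$ be $p$-covers of $X,Y$ of the same genus, and let $Y'',Z''$ be $p$-covers of $Y,Z$ of the same genus. A component $\widehat Y$ of $Y'\times_YY''$ is a $p$-cover of both $Y'$ and $Y''$. A path in Teichm\"uller space from $Y'$ to a marking of $X'$ lifts to a path of the same normalized length from $\widehat Y$ to a $p$-cover of $X'$. Likewise, a path from $Y''$ to a marking of $Z''$ lifts to a path from $\widehat Y$ to a $p$-cover of $Z''$. Concatenating these in moduli space shows that $D(X,Z)\leq\delta(X',Y')+\delta(Y'',Z'')$.
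\end{proof}

In particular, replacing either surface by a $p$-cover does not change $D$.

Given a nonseparating simple closed curve $c$ in a closed surface $S$, algebraic intersection with $c$ defines a surjection $\pi_1(S)\to\Z$. We write $S^{(m)}$ for the cover corresponding to the preimage of $m\Z$, and call it the \emph{cyclic cover of degree $m$ dual to $c$}. It is a cyclic chain of $m$ \emph{blocks}, each a copy of $S$ cut along $c$.

\section{Regluing hyperbolic surfaces}\label{sec:regluing}

In this section we bound the distance between two surfaces built from mostly the same pieces. No relation between the two gluing patterns is assumed.

\begin{definition}
Let $X$ and $X'$ be closed hyperbolic surfaces of the same genus. A \emph{common part} of $X$ and $X'$ is a nonempty compact hyperbolic surface $G$, possibly disconnected, which can be obtained up to isometry from each of $X$ and $X'$ by cutting along a nonempty geodesic multicurve and keeping some or all of the resulting components. Its \emph{defect} is
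\[
\ell(\partial G)+\abs{\chi(X)-\chi(G)}.
\]
\end{definition}

For $R\geq1$ set
\[
\epsilon(R)=32\sqrt{\frac{R}{\pi(\cosh R-1)}},
\]
and note that $\epsilon(R)\to0$ as $R\to\infty$.

\begin{proposition}\label{prop:regluing}
For each $b\geq1$ there is a constant $C_b$ with the following property. Suppose $X$ and $X'$ have a common part with at most $b$ components and defect at most $k$. If $\sys(X)\geq2R\geq2$, then
\[
\delta(X,X')\leq\epsilon(R)+C_b\sqrt{\frac{k}{\abs X}}\,\log(k+1).
\]
\end{proposition}

The proof collects all of the gluing into one connected subsurface of small complexity. The following lemma shows that this subsurface can be cut off by curves that are short compared to $\abs X$.

\begin{lemma}\label{lem:enclose}
Let $G$ be a common part as in Proposition~\ref{prop:regluing}. Each component $G_j$ of positive genus contains a connected subsurface $Z_j$ of the same genus bounded by a single closed geodesic, such that
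\[
\sum_j\ell(\partial Z_j)\leq5k+\frac{4R\abs X}{\pi(\cosh R-1)}.
\]
\end{lemma}

\begin{proof}
We measure distances in the path metric of $G$. Let $P$ be a maximal set of points of $G$ that are at distance at least $R$ from $\partial G$ and at least $2R$ from each other. The open balls of radius $R$ about these points are disjoint, and they are embedded hyperbolic discs because $\sys(X)\geq2R$. Each circle of $\partial G$ has length at least $2R$. So if $\beta$ is the number of these circles, then
\[
\#P\leq\frac{\abs X}{2\pi(\cosh R-1)}\qquad\text{and}\qquad\beta\leq\frac{k}{2R}.
\]

Call the points of $P$ and the circles of $\partial G$ \emph{sites}. By maximality of $P$, the closed $2R$-neighborhoods of the sites cover $G$. Since $G_j$ is connected, the intersection graph of the neighborhoods of its sites is connected. Choose a spanning tree of this graph, and for each edge join the corresponding sites by a geodesic segment of length at most $4R$. The union of these segments with $\partial G_j$ is a finite connected graph in $G_j$. Delete edges of this graph that are not in $\partial G_j$, one at a time, for as long as this is possible without disconnecting it. The resulting graph $\Theta_j$ becomes a tree when each boundary circle is collapsed to a point.

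A regular neighborhood of $\Theta_j$ in $G_j$ consists of boundary collars and discs, joined by bands in the pattern of a tree. It is therefore planar, and its boundary is $\partial G_j$ together with one more curve $c_j$. On its other side, $c_j$ bounds a connected subsurface with the same genus as $G_j$. As this genus is positive, $c_j$ is essential. It is isotopic to a simple closed geodesic in $G_j$, which bounds the required subsurface $Z_j$. (If $\partial G_j$ is connected, then $Z_j=G_j$.)

The curve $c_j$ is homotopic to a closed path that runs once over $\partial G_j$ and twice over every other edge of $\Theta_j$. Hence
\[
\sum_j\ell(\partial Z_j)\leq\ell(\partial G)+8R(\beta+\#P),
\]
and the bounds on $\beta$ and $\#P$ finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regluing}]
Let $Z$ be the disjoint union of the surfaces $Z_j$ of Lemma~\ref{lem:enclose}, which may be empty. Its interior sits isometrically in both $X$ and $X'$. Let $\gamma$ and $\gamma'$ be the images of $\partial Z$, and let $H$ and $H'$ be the complements of the interior of $Z$. If two circles of $\partial Z$ have the same image in either surface, then $Z$ has two components and the same area as $X$. In that case $X^\gamma=(X')^{\gamma'}$. Otherwise $H$ and $H'$ are compact hyperbolic surfaces with geodesic boundary, and we compare them as follows.

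Removing a subsurface with connected boundary from a connected surface leaves it connected, so $H$ and $H'$ are connected. They have the same Euler characteristic, and their boundary circles are labelled by the components of $Z$, of which there are at most $b$. Thus they have the same genus. The part of $G_j$ outside $Z$ is empty or planar, and the absolute value of its Euler characteristic is less than the number of circles of $\partial G_j$. Therefore
\[
\abs{\chi(H)}\leq\abs{\chi(X)-\chi(G)}+\ell(\partial G)\leq k.
\]
The noded surfaces $X^\gamma$ and $(X')^{\gamma'}$ are obtained by attaching $H^\infty$ and $(H')^\infty$, respectively, to the same surface $Z^\infty$. By Facts~\ref{fact:strata} and~\ref{fact:diameter} they are at distance at most $A_b\sqrt k\log(k+1)$.

In both cases Lemma~\ref{lem:pinch} gives
\begin{align*}
d(X,X')&\leq16\sqrt{\ell(\partial Z)}+A_b\sqrt k\,\log(k+1)\\
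&\leq\epsilon(R)\sqrt{\abs X}+16\sqrt{5k}+A_b\sqrt k\,\log(k+1).
\end{align*}
Since $k\geq2$, dividing by $\sqrt{\abs X}$ proves the proposition.
\end{proof}

\section{Covers of prime power degree}\label{sec:prime-power}

A cover of degree $p^j$ is usually far from being a $p$-cover, since its monodromy may be the full symmetric group. We now show that $D$ does not detect the difference.

\begin{proposition}\label{prop:prime-power}
Suppose $Y\to S$ is a connected cover of a closed hyperbolic surface whose degree is a power of $p$. Then $D(S,Y)=0$.
\end{proposition}

We first treat covers whose monodromy is concentrated on disjoint curves.

\begin{definition}
A \emph{wall system} for a finite cover $Y\to S$, where $Y$ may be disconnected, is a nonempty geodesic multicurve $w\subset S$ such that $S\setminus w$ is connected and the cover is trivial over $S\setminus w$. The components of $w$ are called \emph{walls}.
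\end{definition}

\begin{lemma}\label{lem:walls}
Suppose a cover $Y\to S$ of degree $n$ has a wall system with $k$ walls. There is a connected cyclic cover $S^+\to S$ of degree $p$ such that $Y\times_SS^+\to S^+$ has a wall system with at most $\lambda pk$ walls, where
\[
\lambda=1-\frac{p-1}{p\cdot n!}<1.
\]
Each of the new walls maps isometrically to an old one.
\end{lemma}

\begin{proof}
Let $G$ be $S$ cut along the walls $w_1,\dots,w_k$, and coorient the walls. For a point $x$ of a wall, write $x^-$ and $x^+$ for its two copies in $\partial G$. There are a set $\Omega$ of size $n$ and permutations $h_i\in\Sym(\Omega)$ such that $Y$ is obtained from $G\times\Omega$ by the identifications
\[
(x^-,\omega)\sim(x^+,h_i\omega),\qquad x\in w_i.
\]
Let $h$ be a permutation occurring most often among the $h_i$, and set $I=\{i\mid h_i=h\}$. Then $\#I\geq k/n!$.

Form $S^+$ from $G\times\{0,\dots,p-1\}$ by gluing $(x^-,z)$ to $(x^+,z+1\bmod p)$ when $x\in w_i$ with $i\in I$, and to $(x^+,z)$ when $i\notin I$. This is a connected cyclic cover of $S$ of degree $p$, and each wall has $p$ isometric lifts. The pullback of $Y$ is glued from $G\times\{0,\dots,p-1\}\times\Omega$, and for $i\in I$ the rule is
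\[
(x^-,z,\omega)\sim(x^+,z+1\bmod p,h\omega).
\]
Over the copy of $G$ numbered $z$, change the fiber coordinate to $\omega'=h^{-z}\omega$. This gluing rule then preserves $\omega'$ whenever $0\leq z\leq p-2$.

Discard the corresponding $(p-1)\#I$ lifts of walls, and let $w^+$ be the union of the other lifts. The coordinate $\omega'$ trivializes the pullback over $S^+\setminus w^+$. This complement is connected, because the discarded curves join each copy of $G$ to the next. The number of curves in $w^+$ is $pk-(p-1)\#I$, which lies between $k$ and $\lambda pk$.
\end{proof}

\begin{lemma}\label{lem:walled-covers}
Suppose $Y\to S$ is a connected cover which has a wall system and whose degree is a power of $p$. If $\sys(S)\geq2R\geq2$, then $D(S,Y)\leq\epsilon(R)$.
\end{lemma}

\begin{proof}
Let $n$ be the degree. Applying Lemma~\ref{lem:walls} $t$ times gives a $p$-cover $S_t\to S$ of degree $p^t$ and a wall system $w^{(t)}$ for $Y\times_SS_t\to S_t$ with
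\[
\ell(w^{(t)})=O(\lambda^tp^t).
\]
Here $\lambda$ and the implied constant do not depend on $t$. Let $G_t$ be the connected surface obtained by cutting $S_t$ along $w^{(t)}$.

Choose a component $Y_t$ of $Y\times_SS_t$, and let $n_t\leq n$ be its degree over $S_t$. Since $Y_t$ is a $p$-cover of $Y$, its degree over $S$ is a power of $p$, and so is $n_t$. Let $X_t$ be the cyclic cover of $S_t$ of degree $n_t$ dual to one of the walls. Then $X_t$ is a $p$-cover of $S$ with the same genus as $Y_t$.

Cutting either $X_t$ or $Y_t$ along the preimage of $w^{(t)}$ gives $n_t$ copies of $G_t$. So these surfaces have a common part with at most $n$ components and defect $O(\lambda^tp^t)$. As $\abs{X_t}\geq p^t\abs S$, Proposition~\ref{prop:regluing} gives
\[
D(S,Y)\leq\delta(X_t,Y_t)\leq\epsilon(R)+O(t\lambda^{t/2}).
\]
Now let $t\to\infty$.
\end{proof}

Not every cover has a wall system. If the monodromy is a surjection $\rho\from\pi_1(S)\to A$, then the image of the fundamental class of $S$ in $H_2(A;\Z)$ is an obstruction, called the \emph{Schur class} of $\rho$. In large genus there is no other.

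\begin{fact}[{\cite[Theorem 6.23]{dt}}]\label{fact:dt}
Let $A$ be a finite group. If the genus of a closed surface $S$ is sufficiently large in terms of $A$, then any two surjections $\pi_1(S)\to A$ with the same Schur class differ by a homeomorphism of $S$ and an automorphism of $A$.
\end{fact}

In large genus there is a surjection onto $A$ that extends over a handlebody bounded by $S$, and its Schur class is zero. By Fact~\ref{fact:dt}, every surjection with Schur class zero then extends over some handlebody. The meridians that cut this handlebody into a ball, once made geodesic, form a wall system for any cover with that monodromy.

\begin{proof}[Proof of Proposition~\ref{prop:prime-power}]
Fix $R\geq1$. We will show that $D(S,Y)\leq2\epsilon(R)$. Replacing $S$ by a $p$-cover and $Y$ by a component of its pullback, we may assume $\sys(S)\geq2R$. Choose a nonseparating simple closed geodesic $c\subset S$, with dual homomorphism $\theta\from\pi_1(S)\to\Z$. The index $e$ of $\theta(\pi_1(Y))$ in $\Z$ divides the degree of $Y$, so it is a power of $p$, and $Y$ covers $S^{(e)}$. Replacing $S$ by $S^{(e)}$ and $c$ by a lift, we may also assume $\theta(\pi_1(Y))=\Z$. These replacements do not change $D(S,Y)$, and the degree $n$ of $Y\to S$ is still a power of $p$. For every $m$, the pullback $Y_m=Y\times_SS^{(m)}$ is now a connected cyclic cover of $Y$ of degree $m$.

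Let $\rho\from\pi_1(S)\to\Sym(n)$ be the monodromy, and set $A=\rho(\ker\theta)$ and $a=n!$. If $\theta(\tau)=1$, then $\pi_1(S^{(m)})$ is generated by $\ker\theta$ and $\tau^m$. So when $a$ divides $m$, the monodromy group of $Y_m\to S^{(m)}$ is $A$. Its Schur class is $m/a$ times that of $Y_a\to S^{(a)}$. The order of $A$ divides $a$ and annihilates $H_2(A;\Z)$, so this class vanishes when $a^2$ divides $m$.

Fix $r\in\{1,\dots,a^2\}$ which is congruent modulo $a^2$ to infinitely many powers of $p$. From now on $m$ tends to infinity through multiples of $a^2$ for which $m+r$ is a power of $p$. Write $S^{(m+r)}=B_m\cup B_r$, where $B_m$ and $B_r$ are chains of $m$ and $r$ consecutive blocks. Identifying the two boundary circles of $B_m$ gives $S^{(m)}$, with a distinguished lift $c'$ of $c$. Because $c$ is nonseparating, there is a retraction $S\to c$. Define
\[
q\from S^{(m+r)}\to S^{(m)}
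\]
to be the quotient map on $B_m$ and the composition $B_r\to S\to c\cong c'$ on $B_r$. This map has degree one, so it is surjective on fundamental groups.

Let $Y'_m\to S^{(m+r)}$ be the pullback of $Y_m\to S^{(m)}$ by $q$, with the hyperbolic metric lifted from $S^{(m+r)}$. It is a connected cover of degree $n$, with monodromy group $A$ and Schur class zero. For large $m$ it has a wall system, so Lemma~\ref{lem:walled-covers} gives
\[
D(S^{(m+r)},Y'_m)\leq\epsilon(R).
\]

The covers $Y'_m$ and $Y_{m+r}$ of $S^{(m+r)}$ are isomorphic over $B_m$. They therefore have a common part with at most $n$ components and defect $2n\ell(c)+nr\abs{\chi(S)}$. This does not depend on $m$, so by Proposition~\ref{prop:regluing}
\[
\delta(Y'_m,Y_{m+r})\leq\epsilon(R)+o(1).
\]
Finally, $S^{(m+r)}$ and $Y_{m+r}$ are $p$-covers of $S$ and $Y$. Lemma~\ref{lem:pseudometric} now gives $D(S,Y)\leq2\epsilon(R)$, and $R$ was arbitrary.
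\end{proof}

\section{The Ehrenpreis theorem for towers}\label{sec:main}

To apply Proposition~\ref{prop:prime-power} we need nearby covers whose degree is a power of $p$. We obtain them by passing to long cyclic covers and then splicing in a bounded number of sheets.

\begin{lemma}\label{lem:degree}
Suppose $S_1$ and $S_2$ are closed hyperbolic surfaces of the same genus $g$, both with systole at least $2R\geq2$. For every $\eta>0$ there are connected covers $Y'_i\to S_i$ of the same degree, a power of $p$, such that
\[
\delta(Y'_1,Y'_2)<2\epsilon(R)+\eta.
\]
\end{lemma}

\begin{proof}
By Fact~\ref{fact:km} there are covers $Y_i\to S_i$, necessarily of the same degree $n$, and markings of them by one topological surface $\Sigma$ such that
\[
\Delta:=\md(Y_1,Y_2)<\eta\sqrt{\abs{Y_1}}.
\]
Choose a nonseparating simple closed geodesic $a_i\subset S_i$ and a component $\tilde a_i$ of its preimage in $Y_i$. Let $e_i\leq n$ be the degree of $\tilde a_i\to a_i$. Since $H_1(\Sigma;\Z)$ has rank at least four, it contains a primitive class having zero algebraic intersection with both $\tilde a_1$ and $\tilde a_2$. Represent this class by a nonseparating simple closed curve $c$.

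The cyclic covers $Y_i^{(m)}$ dual to $c$ are both marked by $\Sigma^{(m)}$, and they are at distance at most $\sqrt m\,\Delta$. Choose one lift of $c$ to $\Sigma^{(m)}$, and let $\gamma_i$ be its geodesic representative in $Y_i^{(m)}$. The length of $\gamma_i$ does not depend on $m$. The curve $\tilde a_i$ has $m$ isometric lifts to $Y_i^{(m)}$, of which a bounded number meet $\gamma_i$. For large $m$, let $\alpha_i$ be one that does not.

Fix $r$ with $n\leq r<2n$ such that $mn+r$ is a power of $p$ for infinitely many $m$, and let $m$ tend to infinity through these values. There is a surjection from $\pi_1(S_i)$ to the free group on $x$ and $y$ which sends $a_i$ to $x$. Sending $x$ to an $e_i$-cycle and $y$ to an $r$-cycle in $\Sym(r)$ defines a connected cover $E_i\to S_i$ of degree $r$, in which some closed geodesic covers $a_i$ with degree $e_i$. Cut $E_i$ along this geodesic, cut $Y_i^{(m)}$ along $\alpha_i$, and glue the two surfaces crosswise, compatibly with their projections to $S_i$. Both curves are nonseparating, since they project to the nonzero homology class $e_i[a_i]$. The result is a connected cover $Y'_i\to S_i$ of degree $mn+r$.

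The two splices were made along unrelated curves, so we compare $Y_1'$ and $Y_2'$ through auxiliary surfaces. Fix a hyperbolic surface $F_i$ of genus $r(g-1)$ with two geodesic boundary circles of length $\ell(\gamma_i)$. Let $W_i$ be $Y_i^{(m)}$ cut along $\gamma_i$, and glue $F_i$ to $W_i$ to form a closed surface $T_i$. It has the same genus as $Y'_i$. The surface $Y_i^{(m)}$ cut along $\alpha_i\cup\gamma_i$ is a common part of $Y'_i$ and $T_i$, with at most two components and with defect independent of $m$. By Proposition~\ref{prop:regluing},
\begin{equation}\label{eq:splice}
\delta(Y'_i,T_i)\leq\epsilon(R)+o(1).
\end{equation}

Pinch $\gamma_i$ in $Y_i^{(m)}$ using Lemma~\ref{lem:pinch}. The two endpoints lie in the same stratum, so Fact~\ref{fact:strata} shows that the marked twice-punctured surfaces $W_1^\infty$ and $W_2^\infty$ are at distance at most $\sqrt m\,\Delta+O(1)$. Next pinch $\partial F_i$ in $T_i$. This moves $T_i$ a bounded distance, to the noded surface with components $W_i^\infty$ and $F_i^\infty$. Since $F_1^\infty$ and $F_2^\infty$ do not depend on $m$, another application of Fact~\ref{fact:strata} gives
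\[
d(T_1,T_2)\leq\sqrt m\,\Delta+O(1).
\]
As $\abs{T_1}\geq m\abs{Y_1}$, it follows that $\limsup\delta(T_1,T_2)<\eta$. Together with \eqref{eq:splice}, this proves the lemma for large $m$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $p$ be a prime, and let $S_1$ and $S_2$ be closed hyperbolic surfaces of genera $g_1$ and $g_2$. Suppose $(g_1-1)/(g_2-1)$ is an integer power of $p$. Then for every $\eta>0$ there are $p$-covers $X_1\to S_1$ and $X_2\to S_2$ of the same genus with $\delta(X_1,X_2)<\eta$.
\end{theorem}

\begin{proof}
We must show that $D(S_1,S_2)=0$. Fix $R\geq1$ and $\eta>0$. After replacing both surfaces by $p$-covers, we may assume that their systoles are at least $2R$. After replacing one of them by a further cyclic $p$-cover, we may assume that they have the same genus. Let $Y'_1$ and $Y'_2$ be the covers of Lemma~\ref{lem:degree}. Proposition~\ref{prop:prime-power} gives $D(S_i,Y'_i)=0$, and so by Lemma~\ref{lem:pseudometric}
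\[
D(S_1,S_2)\leq\delta(Y'_1,Y'_2)<2\epsilon(R)+\eta.
\]
The right side can be made arbitrarily small.
\end{proof}

\begin{corollary}\label{cor:solvable}
For any closed hyperbolic surfaces $S_1$ and $S_2$ and any $\eta>0$, there are finite covers $X_i\to S_i$ of the same genus, with solvable monodromy groups, such that $\delta(X_1,X_2)<\eta$.
\end{corollary}

\begin{proof}
Cyclic covers of $S_1$ and $S_2$ of degrees $g_2-1$ and $g_1-1$ have the same genus. Apply Theorem~\ref{thm:main} to these. The monodromy group of a composition of cyclic covers embeds in an iterated wreath product of cyclic groups, so it is solvable.
\end{proof}

\begin{remark}
In Theorem~\ref{thm:main} we may take $X_1\to S_1$ to be regular, with deck group a $p$-group. The Galois closure of $X_1\to S_1$ is a $p$-cover of $X_1$, and a short path from $X_1$ to $X_2$ lifts to it.
\end{remark}

\section{The pro-$p$ solenoid and its commensurator}\label{sec:solenoid}

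Let $(\Sigma,\ast)$ be a pointed closed surface of genus at least two, and let $G=\pi_1(\Sigma,\ast)$. For a $p$-open subgroup $H\leq G$, write $\Sigma_H$ for the corresponding pointed cover. The \emph{pro-$p$ solenoid} over $\Sigma$ is the inverse limit of these covers. A hyperbolic structure on any $\Sigma_H$ lifts to a transversely locally constant hyperbolic structure on the solenoid.

If $K\leq H$ are $p$-open, lifting gives a map $\T(\Sigma_H)\to\T(\Sigma_K)$ of Teichm\"uller spaces. It is an isometric embedding for the normalized Weil--Petersson distances. It suffices to check this when $K$ is normal in $H$. In that case the image is the fixed set of the deck group, which is convex because any two points are joined by a unique geodesic \cite{wolpert-completion}.

\begin{definition}
The \emph{Weil--Petersson Teichm\"uller space} $\T_p(\Sigma)$ of the pro-$p$ solenoid is the metric completion of $\varinjlim\T(\Sigma_H)$, where $H$ ranges over the $p$-open subgroups of $G$. The \emph{$p$-commensurator} $\Comm_p^+(G)$ is the subgroup of $\Comm(G)$ represented by orientation-preserving isomorphisms between $p$-open subgroups.
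\end{definition}

A point of the direct limit is represented by a Fuchsian representation of a $p$-open subgroup, up to conjugation and restriction. The class of an isomorphism $\phi\from H\to K$ acts by precomposition with $\phi^{-1}$. On each sufficiently deep level this is a change of marking, so $\Comm_p^+(G)$ acts on $\T_p(\Sigma)$ by isometries.

\begin{theorem}\label{thm:solenoid}
Suppose $\Sigma$ is a closed oriented surface of genus at least two and $p$ is a prime. Every orbit of the $p$-commensurator $\Comm_p^+(\pi_1(\Sigma))$ is dense in $\T_p(\Sigma)$.
\end{theorem}

\begin{proof}
The action is isometric and the direct limit is dense. So it suffices to move a given point $x\in\T(\Sigma_H)$ to within $\eta$ of a given point $y\in\T(\Sigma_K)$. The underlying hyperbolic surfaces satisfy the hypothesis of Theorem~\ref{thm:main}. Hence there are $p$-open subgroups $H'\leq H$ and $K'\leq K$, and a homeomorphism $f\from\Sigma_{H'}\to\Sigma_{K'}$ which carries the lift of $x$ to within normalized distance $\eta$ of the lift of $y$. After an isotopy $f$ preserves basepoints. The isomorphism $f_\ast\from H'\to K'$ represents the required element.
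\end{proof}

\section{Covers of bounded derived length}\label{sec:derived}

We finish with an obstruction. The \emph{length spectrum} of a closed hyperbolic surface is the set of lengths of its closed geodesics, primitive or not. It meets every bounded interval in a finite set. Geodesic length functions on Teichm\"uller space are real analytic and nonconstant. So for a given $S_1$, almost every surface $S_2$ in each genus has length spectrum disjoint from that of $S_1$.

\begin{lemma}\label{lem:gradient}
For each $L>0$ there is a constant $C(L)$ with the following property. Suppose $\gamma_1,\dots,\gamma_m$ are disjoint simple closed geodesics of length at most $L$ in a closed hyperbolic surface $X$, and $c_1,\dots,c_m\in[-1,1]$. Then at $X$,
\[
\Bigl\lVert\sum_jc_j\grad\ell_{\gamma_j}\Bigr\rVert\leq C(L)\sqrt m.
\]
\end{lemma}

\begin{proof}
By Wolpert's duality formula \cite{wolpert-fn}, $\grad\ell_\gamma$ is a universal constant multiple of $Jt_\gamma$, where $t_\gamma$ is the Fenchel--Nielsen twist vector and $J$ is the complex structure. Since $J$ is an isometry, it suffices to bound the norm of $\sum c_jt_{\gamma_j}$. By the collar lemma \cite[Theorem 4.1.1]{buser}, the $\gamma_j$ have disjoint collars of a common width depending only on $L$. Shearing across its collar represents $t_{\gamma_j}$ by a Beltrami differential whose $L^2$ norm is bounded in terms of $L$. These differentials have disjoint supports, so the estimate follows from \eqref{eq:norm}.
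\end{proof}

\begin{theorem}\label{thm:derived}
Suppose $S_1$ and $S_2$ are closed hyperbolic surfaces with disjoint length spectra. For every $s\geq1$ there is $c>0$ such that $\delta(X_1,X_2)\geq c$ whenever $X_1\to S_1$ and $X_2\to S_2$ are finite covers of the same genus and the monodromy group of $X_1\to S_1$ is solvable of derived length at most $s$.
\end{theorem}

\begin{proof}
All constants in this proof depend only on $S_1$, $S_2$, and $s$. The $s$-th derived subgroup $N$ of $\pi_1(S_1)$ is nontrivial and normal, and it is contained in $\pi_1(X_1)$. By cocompactness there is $L$ such that every point of the hyperbolic plane is moved at most $L$ by some nontrivial element of $N$. Thus every $x\in X_1$ lies on an essential loop of length at most $L$. A shortest essential loop at $x$ is simple, so it is isotopic to a simple closed geodesic $\gamma_x$ with $\sys(S_1)\leq\ell(\gamma_x)\leq L$. These bounds place $\gamma_x$ in a ball of some uniform radius $r$ about $x$. Letting $x$ range over a maximal $(2r+1)$-separated set gives disjoint simple closed geodesics $\gamma_1,\dots,\gamma_m$ of length at most $L$, where $m\geq c_0\abs{X_1}$ for a constant $c_0>0$.

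Choose $\kappa\in(0,1)$ smaller than the distance from the length spectrum of $S_2$ to the part of the length spectrum of $S_1$ in $[0,L]$. On the Teichm\"uller space of $X_1$, define
\[
F(X)=\sum_{j=1}^m\min\bigl\{\kappa,\ \abs{\ell_{\gamma_j}(X)-\ell_{\gamma_j}(X_1)}\bigr\}.
\]
Then $F(X_1)=0$. Every closed geodesic of $X_2$ has its length in the length spectrum of $S_2$, so $F=m\kappa$ at every marking of $X_2$.

Along a smooth path, the derivative of $F$ is almost everywhere of the form $\sum c_j\,d\ell_{\gamma_j}$, where $\abs{c_j}\leq1$ and $c_j=0$ whenever $\ell_{\gamma_j}>L+1$. By Lemma~\ref{lem:gradient}, $F$ is Lipschitz with constant $C(L+1)\sqrt m$. Therefore
\[
\delta(X_1,X_2)\geq\frac{\kappa\sqrt m}{C(L+1)\sqrt{\abs{X_1}}}\geq\frac{\kappa\sqrt{c_0}}{C(L+1)}.\qedhere
\]
\end{proof}

\end{document}
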